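# Majorana heavy neutral leptons beyond the BBN bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pions from heavy neutral leptons (HNLs) overproduce primordial helium if the HNL lifetime exceeds $\tau_N\simeq0.013$ s. A recent scenario avoids this with Dirac HNLs, Dirac active neutrinos and lepton flavor asymmetries of $0.1$–$0.3$. We show semi-analytically that Majorana HNLs can avoid it too, in two ways. First, a flavor-universal asymmetry $L_\alpha\lesssim0.04$ restores helium for $\tau_N\lesssim0.04$ s, although $\pi^+$ and $\pi^-$ are injected equally. This covers generic seesaw pairs and pure tau mixing, for which no pion charge asymmetry is available. Second, CP violation in a pair with a tuned mass splitting makes the late decays yield more than ten $\pi^+$ per $\pi^-$, with no primordial asymmetry. This restores helium for $\tau_N\lesssim0.1$ s. It needs extra radiation above $0.025$ s and no change to standard cosmology below. An HNL found beyond the bound would therefore not imply that neutrinos are Dirac particles.

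---

***Introduction.***— Big Bang nucleosynthesis (BBN) sets the lower limit on the mixing $U^2$ of sub-GeV HNLs. Their decays inject pions, which interconvert protons and neutrons through strong reactions [1] and push the neutron fraction to about one half. The resulting limit, $\tau_N\lesssim0.02$ s [2], removes part of the seesaw parameter space [3]. With current helium data and neutrino spectral distortions it becomes $0.012$–$0.014$ s [4].

The limit can be evaded by low reheating or by new HNL interactions [5]. Akita, Ovchynnikov and Syvolap [4] recently evaded it with neither. In their scenario a Dirac HNL inherits a lepton asymmetry and injects more $\pi^+$ than $\pi^-$. This reaches $\tau_N\sim1$ s, but requires:

- an almost exact lepton number, so that the active neutrinos are Dirac;
- asymmetries $|L_\alpha|\simeq0.1$–$0.3$, where $L_\alpha$ is the net lepton number of flavor $\alpha$ per unit entropy;
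- an open channel $N\to\pi^+l^-$, which excludes pure tau mixing.

Here we remove these requirements in the shorter-lived part of that range (Table I). This part contains the three SHiP benchmarks in the main text of Ref. [4], at $\tau_N=0.015$, $0.020$ and $0.034$ s. Earlier work is compared in Supplemental Material (SuM) A.

**Table I.** Scenarios that relax the bound.

| | HNL | primordial asymmetry | mixing | $\tau_N$ up to |
|---|---|---|---|---|
| Ref. [4] | Dirac | $0.1$–$0.3$ | needs $e$ or $\mu$ | $\sim1$ s |
| Mechanism 1 | Majorana, single or generic pair | $\lesssim0.04$ | $\mu$ or $\tau$ | $0.04$ s |
| Mechanism 2 | Majorana pair, tuned splitting | none | $\mu$ | $0.025$ s; $0.1$ s with extra radiation |

***HNLs and the last meson conversion.***— Let $\lambda_{np}$ and $\lambda_{pn}$ be the weak conversion rates, and $\Lambda$ the sum of the two meson-driven rates. With free neutron decay factored out, the neutron fraction obeys

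$$\dot X=\lambda_{pn}(1-X)-\lambda_{np}X-\Lambda\,(X-X_h),\qquad X_h=\frac{C_\pi}{C_\pi+r}. \tag{1}$$

Here $r$ is the injected ratio $\pi^+/\pi^-$, and $C_\pi\simeq1.09$ is the ratio of the two pion cross sections. Define

$$D(t)=\int_t^\infty(\lambda_{np}+\lambda_{pn})\,dt',\qquad P(t)=\exp\Big[-\int_t^\infty\Lambda\,dt'\Big].$$

The frozen neutron fraction is then (SuM A)

$$X_\infty=\int\Phi\,dP,\qquad \Phi(t)=X_h(t)\,e^{-D(t)}+\int_t^\infty\lambda_{pn}\,e^{-D}\,dt'. \tag{2}$$

The measure $dP$ describes when the mesons last reset a nucleon. It is centered at $\bar t\simeq(14\text{–}16)\,\tau_N$ and has a width of about $1.2\,\tau_N$.

Helium thus depends only on the weak rates after $\bar t$ and on the pion charge ratio near $\bar t$. Mechanism 1 changes the former and Mechanism 2 the latter. Fewer than one HNL in a million survives to $\bar t$, which makes an analytic treatment possible.

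***Dynamics with a lepton asymmetry.***— A single Majorana HNL has $r=1$, so $X_h=0.52$. The same holds for a pair whose splitting far exceeds its width. Such decays inject no net lepton number, so an asymmetry present at $T=20$ MeV is only diluted.

We take the asymmetry equal in all flavors, so that oscillations have none to redistribute. The neutrinos left after the decays are described by

$$a=\frac{6\,(n_\nu-n_{\bar\nu})}{T^3},\qquad S=\frac{N_{\rm eff}}{3.044},$$

where the densities refer to one flavor. In equilibrium $a\simeq\mu_\nu/T$.

We approximate the $\nu_e$ and $\bar\nu_e$ spectra by thermal shapes with normalizations $S+a$ and $S-a$. With $z=T/(m_n-m_p)$, SuM B gives

$$X_\infty\simeq X_h\,e^{-uI(\bar z)-wJ(\bar z)}+w\int_0^{\bar z}J'\,e^{-uI-wJ}\,dz, \tag{3}$$

$$I=z^3+\tfrac34z^2+\tfrac14z,\qquad J=\big(z^3+\tfrac14z^2\big)e^{-1/z},$$

$$u=\frac{1+S+a}{2h},\qquad w=\frac{1+S-a}{2h},\qquad h^2=1+\tfrac{21}{43}(S-1).$$

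For a thermal HNL abundance, $\bar z$ solves

$$\frac{0.441\ {\rm s}}{h\,\bar z^2}=\tau_N\,(15.9+3\ln\bar z). \tag{4}$$

Standard BBN (SBBN) corresponds to $u=w=1$ and $\bar z\to\infty$, and gives $X_\infty=0.1493$. The helium yield relative to it is

$$R\equiv\frac{Y_p}{Y_p^{\rm SBBN}}=\frac{X_\infty}{0.1493}\,e^{0.013\,\Delta N_{\rm eff}}. \tag{5}$$

A positive $a$ lowers both terms of Eq. (3). It also raises $N_{\rm eff}$, which the HNL decays lower, as exploited in Ref. [4]:

$$\Delta N_{\rm eff}\simeq\Delta N_0+1.3\,a^2. \tag{6}$$

We take the zero-asymmetry shift $\Delta N_0$ from the momentum-resolved calculation of Ref. [6], Eqs. (C2) and (C3):

$$\Delta N_0^{(\mu)}=-\frac{7.49\,\tau_N\,e^{12.1\tau_N}}{1+2.41\times10^6\,m_N^{-2.87}},\qquad \Delta N_0^{(\tau)}=-\frac{8.72\,\tau_N\,e^{13.9\tau_N}}{1+3.49\times10^3\,m_N^{-1.51}}. \tag{7}$$

Here $\tau_N$ is in seconds and $m_N$ in MeV. The fits describe a thermally produced pair with $0.1\le m_N/{\rm GeV}\le1$ and $0.02\le\tau_N/{\rm s}\le0.05$.

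***Dynamics with CP violation.***— Now consider two nearly degenerate Majorana HNLs that mix with $\nu_\mu$, and no primordial asymmetry. In the basis where their decay matrix is diagonal, take

$$\mathcal H=m_N+\frac{x}{2\tau_N}\sigma_1-\frac{i}{2\tau_N}(1+y\,\sigma_3). \tag{8}$$

The mass splitting is $x/\tau_N$, and the decay matrix has eigenvalues $(1\pm y)/\tau_N$. Thermal production populates the two states equally.

At $x=0$ the decays are charge symmetric. At $x=y$ the rates into $\pi^\pm\mu^\mp$ are proportional to $e^{-\hat t}W_\pm$, where $\hat t=t/\tau_N$ and (SuM E)

$$W_\pm=1-y^2\hat t+\tfrac12y^2\hat t^{\,2}\Big(1\pm\sqrt{1-y^2}\Big). \tag{9}$$

The time-integrated CP asymmetry is only $y^2\sqrt{1-y^2}$, which is 4% for $y=0.2$. Equation (2), however, samples $r=W_+/W_-$ at $\hat t\gtrsim14$, where the asymmetry is large. For $y=0.2$,

$$W_+-10\,W_-=-9+0.36\,\hat t+0.0356\,\hat t^{\,2}>0\qquad\text{for }\hat t\ge12. \tag{10}$$

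Hence $X_h<0.10$, below even the frozen SBBN value. As $x$ rises from $0$ to $y$, the pions change from overproducing helium to underproducing it.

***Observational constraints.***— We use the windows of Ref. [4]:

$$0.985\le R\le1.005,\qquad -0.28\le\Delta N_{\rm eff}\le0.05. \tag{11}$$

For $\tau_N\lesssim0.1$ s and standard helium, that work finds $\Delta({\rm D/H})/({\rm D/H})\simeq0.11\,\Delta N_{\rm eff}$. The lower limit on $\Delta N_{\rm eff}$ is its deuterium constraint, and we inherit its choice of nuclear rates. The combined ACT, SPT and Planck result quoted there is $\Delta N_{\rm eff}=-0.23\pm0.12$.

***Target parameter space.***— *Mechanism 1.* Let $a_0$ be the asymmetry at which Eq. (6) vanishes. Table II shows that helium is overproduced at $a=0$ and underproduced at $a_0$. By continuity, $R=1$ at some $a_*$ between them.

**Table II.** Charge-symmetric decays with muon mixing and $m_N=0.6$ GeV.

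| $\tau_N$ [s] | $\Delta N_0$ | $R(0)$ | $a_0$ | $R(a_0)$ | $a_*$ | $\Delta N_{\rm eff}(a_*)$ |
|---|---|---|---|---|---|---|
| 0.02 | −0.186 | 1.04 | 0.38 | 0.71 | 0.04 | −0.18 |
| 0.03 | −0.315 | 1.17 | 0.49 | 0.76 | 0.18 | −0.27 |
| 0.04 | −0.474 | 1.35 | 0.60 | 0.87 | 0.40 | −0.27 |
| 0.05 | −0.669 | 1.52 | 0.72 | 0.99 | 0.70 | −0.03 |

At $0.04$ s the margin is 13%, against an estimated uncertainty of 5% in $R$ (SuM D). At $0.05$ s no margin remains, so we claim only $\tau_N\lesssim0.04$ s. This lowers the minimal $U^2$ of Majorana HNLs by a factor of three.

The root $a_*$ depends weakly on mass and flavor. These enter mainly through the logarithm that fixes the constant in Eq. (4), and through $S$. At $0.04$ s, moving $\Delta N_{\rm eff}$ from $-0.27$ to zero changes $a_*$ by only $0.015$. Tau mixing therefore needs nearly the same asymmetry.

At the full abundance of a pair, $\Delta N_{\rm eff}(a_*)$ lies close to the deuterium limit. Its lowest value is about $-0.3$ for muon mixing and $-0.35$ for tau mixing. Both are within about one standard deviation of the CMB result. Meeting Eq. (11) everywhere requires reducing $|\Delta N_0|$ by up to a sixth.

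A lower HNL abundance does this. The shift $\Delta N_0$ goes continuously to zero with the abundance, and the helium root persists because the mesons disappear earlier. Every negative $\Delta N_{\rm eff}$ above the tabulated one is therefore attainable. A single Majorana HNL already has half the abundance of a pair, though we have not computed its $\Delta N_0$.

The same argument applies above 1 GeV, up to the nucleon-pair threshold, for $\tau_N\lesssim0.03$ s. There $1.3\,a_*^2\lesssim0.05$, so only the sign of $\Delta N_0$ is needed, and it remains negative [6].

Mechanism 1 has a ceiling. At thermal abundance and $\tau_N\ge0.07$ s, no universal asymmetry satisfies Eq. (11) within our approximation (SuM C).

*Mechanism 2.* Take $y=0.2$ and $0.6\lesssim m_N/{\rm GeV}\lesssim1$. At $x=0$ we have $R>1$. At $x=y$ we find $R\lesssim0.97$, $0.88$ and $0.73$ for $\tau_N=0.02$, $0.03$ and $0.05$–$0.1$ s respectively (SuM E). Some intermediate splitting therefore gives $R=1$.

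For $\tau_N\lesssim0.025$ s, Eq. (7) already lies inside the window, and the cosmology is entirely standard. At longer lifetimes, decoupled radiation must fill the deficit in $N_{\rm eff}$. Above $0.1$ s, energetic antineutrinos produce additional deuterium [4], and we make no claim.

***Signatures.***— Both mechanisms allow Majorana active neutrinos and neutrinoless double beta decay. Mechanism 1 also gives equal rates for lepton-number-violating and conserving HNL decays. Observing either process would rule out the scenario of Ref. [4] while leaving this one viable.

In Mechanism 1 at thermal abundance, a measured lifetime fixes the asymmetry. It then predicts $N_{\rm eff}\simeq2.7$–$2.9$ for $\tau_N=0.02$–$0.04$ s. Mechanism 2 shows that a discovery just beyond the bound need not indicate a nonstandard Universe.

***A model realization.***— Mechanism 1 needs $L_\alpha\simeq0.035\,a_*$ after the decays. The HNLs increase the entropy by a factor of about $2.5$ at $(0.5\ {\rm GeV},0.04\ {\rm s})$ [4]. The initial value there is thus $L_\alpha\simeq0.035$, and it is about ten times smaller at $0.02$ s. Heavier HNLs release more entropy and need proportionally more.

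Affleck–Dine Q-balls can release such an asymmetry long after sphaleron freeze-out [7]. We assume a flavor-universal release between HNL decoupling and $T=20$ MeV. The Majorana HNLs can then no longer wash it out. The accompanying entropy lowers their abundance, which is the direction needed above.

Mechanism 2 needs a splitting $x/\tau_N\lesssim7\times10^{-15}$ eV. No symmetry protects it: the bare splitting must cancel the Higgs-induced one to roughly one part in $10^{13}$. This is a more severe version of a tuning used in the $\nu$MSM [8], and it is the main cost of the mechanism.

The pair contributes $|m_{\mu\mu}|=y\,m_NU^2$ to the light neutrino mass matrix. This is $0.05$ eV at $(0.6\ {\rm GeV},0.1\ {\rm s})$. At shorter lifetimes other singlets may have to cancel part of it.

***Conclusions.***— The meson bound can be relaxed without a conserved lepton number. A universal asymmetry does so for generic Majorana HNLs up to $0.04$ s. CP violation does so for a tuned pair up to $0.1$ s. Between $0.1$ and $1$ s we do not improve on Ref. [4].

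Equations (2) and (9) are exact solutions of Eqs. (1) and (8). The quoted ranges also rely on the thermal-shape approximation and on Eq. (6). We have run no transport simulation, and we test the approximation against published ones in SuM D. Precise boundaries will need a momentum-resolved calculation such as that of Ref. [9].

---

# Supplemental Material

Section A solves the neutron equation and discusses earlier work. Section B derives the weak rates. Section C locates the solutions, and Section D tests the approximations. Section E treats the CP-violating pair.

## A. Meson-driven neutron dynamics

*Exact solution.* Along a solution of Eq. (1), define

$$F(t)=X(t)\,e^{-D(t)}+\int_t^\infty\lambda_{pn}e^{-D}dt'.$$

This is the final neutron fraction that would result if the mesons were switched off at time $t$. Hence $0\le F\le1$ and $F(\infty)=X_\infty$.

Since $\dot D=-(\lambda_{np}+\lambda_{pn})$, the weak terms cancel in its derivative:

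$$\dot F=-\Lambda\,(X-X_h)\,e^{-D}=-\Lambda\,(F-\Phi).$$

With $\dot P=\Lambda P$, this reads $d(PF)/dt=\Phi\dot P$. For any $t_1$, therefore,

$$X_\infty=P(t_1)F(t_1)+\int_{t_1}^\infty\Phi\,dP. \tag{S1}$$

The whole history before $t_1$ contributes at most $P(t_1)$. This is below $10^{-13}$ for $t_1=\bar t-4\tau_N$, as Eq. (S2) below shows, and Eq. (2) follows.

*Time of the last conversion.* The pion cross sections are [10]

$$\langle\sigma v\rangle_{p\to n}=3.68\,F_c\ {\rm GeV}^{-2},\qquad \langle\sigma v\rangle_{n\to p}=4.05\ {\rm GeV}^{-2}.$$

The Coulomb factor is $F_c\simeq1.2$ near 1 MeV. Thus $C_\pi=1.09$, and the two cross sections sum to $\Sigma=8.5\ {\rm GeV}^{-2}$.

Near $\bar t$, pions disappear almost entirely by decay, so

$$\Lambda=YB_\pi\,s\,\frac{\tau_\pi}{\tau_N}\,\Sigma\,e^{-t/\tau_N}.$$

Here $s=4.72\,T^3$, $Y$ is the initial HNL number per unit final entropy, and $B_\pi$ is the number of pions of each charge per decay. We take $Y=5\times10^{-3}$ and $B_\pi=0.3$, representative of a thermal pair [2–4].

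Using $s\propto t^{-3/2}$ and $t\simeq15\tau_N$,

$$\mathcal N(t)\equiv\int_t^\infty\Lambda\,dt'\simeq\frac{\tau_N\Lambda}{1+3\tau_N/2t}\simeq4.7\times10^6\,z^3e^{-t/\tau_N}. \tag{S2}$$

Under $dP$ the variable $\mathcal N$ is exponentially distributed. So $\ln\mathcal N$ has mean $-0.577$ and variance $\pi^2/6$. It is nearly linear in $t$, with slope $-1.1/\tau_N$. This gives the width $1.2\,\tau_N$ and the mean

$$\bar t/\tau_N=15.9+3\ln\bar z+\ln\frac{YB_\pi}{1.5\times10^{-3}}. \tag{S3}$$

Replacing the average in Eq. (2) by $\Phi(\bar t)$ omits a term $\tfrac12\ddot\Phi\,(1.2\tau_N)^2$. It is below about $3\times10^{-4}$ at the solutions of Table II.

### Comparison with earlier studies

That a $\nu_e$ degeneracy can offset excess helium is long known [11]. Reference [12] applied it to Majorana HNLs with $\tau_N\gtrsim1$ s but omitted the mesons. Reference [4] pointed out that this relaxation fails once they are included, and our ceiling agrees.

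We take from Ref. [4] the cancellation in $N_{\rm eff}$. That work also notes that degeneracies alone shift the neutron fraction at short lifetimes, and it finds HNL asymmetries of both signs. It gives no solutions for Majorana or purely tau-mixed HNLs.

The picture of weak relaxation after the mesons disappear is from Ref. [2], and Eq. (2) is its exact form.

Resonant CP violation of heavy neutrinos, including the non-diagonalizable case $x=y$, is known from leptogenesis [13]. It has been used to generate late lepton asymmetries [8]. We know of no earlier use of its growth with time to control the meson-driven conversion.

## B. Evolution framework

*Weak rates.* We use the approximation of Ref. [14], with Boltzmann statistics and massless electrons. For standard spectra, $\nu_en\to pe^-$ and $e^+n\to p\bar\nu_e$ each contribute half of

$$\lambda_0=\kappa\,z^3(12z^2+6z+1),\qquad \kappa\simeq0.29\ {\rm s}^{-1}.$$

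The reverse reactions carry an extra factor $e^{-1/z}$. Rescaling the neutrino and antineutrino spectra gives

$$\lambda_{np}=\tfrac12(1+S+a)\,\lambda_0,\qquad \lambda_{pn}=\tfrac12(1+S-a)\,\lambda_0\,e^{-1/z}. \tag{S4}$$

We hold $S$ and $a$ constant after $\bar t$, where $T\lesssim1.5$ MeV and the neutrinos have decoupled.

*Expansion.* Neutrinos carry $21/43$ of the standard energy density. Hence $H=hH_1z^2$, with $H_1=1.13\ {\rm s}^{-1}$. Setting $t=1/2H$ in Eq. (S3) gives Eq. (4). The earlier HNL matter content makes the true age slightly greater at a given temperature, so this overestimates the surviving mesons.

We round $\kappa/H_1$ to $1/4$. With $dt=-dz/(Hz)$,

$$\lambda_{np}\,dt=-uI'\,dz,\qquad \lambda_{pn}\,dt=-wJ'\,dz,$$

where $I'=3z^2+\tfrac32z+\tfrac14$ and $J'=I'e^{-1/z}$. Thus $D=uI+wJ$, which gives Eq. (3).

*Neutron decay.* Write $Y_p=2X_\infty e^{-t_{\rm nuc}/\tau_n}$, with $t_{\rm nuc}$ the onset of nucleosynthesis and $\tau_n$ the neutron lifetime. Matching $Y_p^{\rm SBBN}=0.247$ fixes the exponent to $0.19$. After $e^\pm$ annihilation, $t_{\rm nuc}\propto(1+0.134\,\Delta N_{\rm eff})^{-1/2}$. This yields the last factor of Eq. (5).

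*Radiation density.* CP maps $a\to-a$ and leaves charge-symmetric decays unchanged. Neglecting the CP phase of the light neutrinos, $N_{\rm eff}$ is therefore even in $a$. Without HNLs, the Fermi–Dirac energy density gives $\Delta N_{\rm eff}=3.044\,(30/7\pi^2)\,a^2$ at leading order. To this order, then,

$$\Delta N_{\rm eff}=\Delta N_0\,(1+c\,a^2)+1.3\,a^2. \tag{S5}$$

We have not computed $c$, which we expect to be of order one. Equation (6) sets it to zero, and Section D shows how large it may be.

## C. Locating the solutions

We evaluate the integral in Eq. (3) by Simpson's rule with step $0.1$ in $z$. Table S1 lists the intermediate quantities.

**Table S1.** The two terms of Eq. (3) at $a_*$ and $a_0$.

| $\tau_N$ [s] | $a$ | $u$ | $w$ | $\bar z$ | first | second | $R$ |
|---|---|---|---|---|---|---|---|
| 0.02 | 0.040 | 1.005 | 0.964 | 1.170 | 0.0125 | 0.1372 | 1.00 |
| 0.02 | 0.378 | 1.189 | 0.811 | 1.162 | 0.0089 | 0.0966 | 0.71 |
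| 0.03 | 0.180 | 1.069 | 0.885 | 0.975 | 0.0480 | 0.1018 | 1.00 |
| 0.03 | 0.492 | 1.246 | 0.754 | 0.965 | 0.0389 | 0.0742 | 0.76 |
| 0.04 | 0.400 | 1.182 | 0.773 | 0.855 | 0.0832 | 0.0667 | 1.00 |
| 0.04 | 0.604 | 1.302 | 0.698 | 0.846 | 0.0752 | 0.0545 | 0.87 |
| 0.05 | 0.700 | 1.348 | 0.646 | 0.766 | 0.1093 | 0.0402 | 1.00 |
| 0.05 | 0.717 | 1.359 | 0.642 | 0.765 | 0.1087 | 0.0395 | 0.99 |

*Intermediate lifetimes.* At fixed $S$, raising $a$ lowers the right-hand side of Eq. (1) for every $X\in[0,1]$. So $R$ decreases with $a$. For constant $X_h$,

$$\dot\Phi=\big[\lambda_{np}X_h-\lambda_{pn}(1-X_h)\big]e^{-D}. \tag{S6}$$

This is positive for $X_h\ge1/2$ and $a\ge0$, so $R$ increases with $\tau_N$.

Since $a_0$ also increases with $\tau_N$, we can bound $R(a_0)$ on an interval by combining its smallest $a_0$ with its largest lifetime. This gives $R(a_0)<0.85$ on $[0.02,0.03]$ s and $R(a_0)<0.95$ on $[0.03,0.04]$ s. The root thus exists throughout. Below $0.02$ s it satisfies $a_*\lesssim0.04$.

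*The ceiling.* A nonnegative antineutrino density and Eq. (11) require $a\le S\le1.016$. Since $I>J$, the depth $D(\bar z)$ is greatest at $a=S$, and it then increases with $S$.

At $\tau_N=0.07$ s the extreme values are $u=1.51$, $w=0.50$ and $\bar z=0.655$, so $D\le1.20$. The first term of Eq. (3) alone then gives $R\gtrsim1.05$. Longer lifetimes give more helium.

## D. Correctness of the calculation

### Cross-checks

No parameter was adjusted to reproduce the following published results.

- *Asymmetry.* Without HNLs, Eq. (3) gives $\partial\ln X_\infty/\partial\ln u=-1.26$ and $\partial\ln X_\infty/\partial\ln w=0.75$. Hence $d\ln Y_p/da=-1.00$. The full network of Ref. [15], Eq. (2.22a), gives $-0.961$.

- *Extra radiation.* Changing only the expansion rate gives $d\ln Y_p/d\Delta N_{\rm eff}=0.054$. The same reference gives $0.053$.

- *Spectral distortions.* Without meson conversion, the momentum-resolved fits of Ref. [16] are $\Delta Y_p=2.6\,\tau_N^2e^{2.5\tau_N}$ for muon mixing and $3.7\,\tau_N^2e^{2.4\tau_N}$ for tau mixing. At $0.04$ s these are shifts of 1.9% and 2.6%. Our thermal shapes give 1.5% and 1.8% at 1 GeV. At $0.05$ s the fits give 3.0% and 4.2%, against our 2.2% and 2.6%.

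- *Mesons.* Reference [2] finds $R=1.0435$ at $\tau_N=0.019$–$0.021$ s, and we find $1.04$ at $0.020$ s. At $0.069$ s, Ref. [4] finds $R=1.7$, and we find $1.8$.

- *All effects together.* Benchmark 1 in the supplement of Ref. [4] has $\tau_N=0.0484$ s, $r=1.6$ and $\Delta N_{\rm eff}\simeq0$. With $X_h=0.406$ and $S=1$, Eq. (3) requires $a=0.40$. A thermal neutrino density responds as $\delta n_\nu/n_\nu\simeq0.91\,a$, so this is a 36% excess of $\nu_e$. Their full calculation gives about 35% for the electron-weighted density.

### Uncertainties

The following estimates refer to $\tau_N=0.04$ s and $a=a_0$.

| source | change in $R$ |
|---|---|
| spectral shape (largest discrepancy above) | 0.016 |
| 4% error in the response to $a$ | 0.015 |
| factor of two in $YB_\pi$ | 0.036 |
| kaons raising $X_h$ to $0.55$ | 0.029 |

For $K^-$ alone, the cross sections of Ref. [10] give $X_h\simeq0.62$. The last row thus corresponds to kaons driving 30% of the conversions. The entries add to $0.05$ in quadrature and $0.10$ linearly, both below the margin of $0.13$.

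The remaining uncertainty lies in $N_{\rm eff}$. It includes the coefficient $c$ and the meson annihilation [10] omitted in Eq. (7).

At $0.04$ s the root contributes $1.3\,a_*^2\simeq0.22$. The upper limit in Eq. (11) is therefore met if the decays supply a deficit of $0.17$, compared with the published $0.47$. This holds for $c\gtrsim-3.7$. If $R$ is also underestimated by $0.05$, it holds for $c\gtrsim-2$. For $\tau_N\lesssim0.03$ s no deficit is needed. A deficit larger than Eq. (7) can be reduced through the abundance.

## E. The CP-violating pair

*Decay rates.* Let $\theta=(\theta_1,\theta_2)$ be the mixings with $\nu_\mu$. Amplitudes into final states of lepton number $+1$ are proportional to $\theta_I$, and those into their conjugates to $\theta_I^*$. The decay matrix is $2\gamma\,{\rm Re}(\theta^\dagger\theta)$, where $\gamma$ is the Dirac width at unit mixing.

A real rotation diagonalizes this matrix. Up to an overall phase,

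$$\theta=\frac{U}{\sqrt2}\big(\sqrt{1+y},\,-i\sqrt{1-y}\big),\qquad \tau_N^{-1}=\gamma U^2.$$

The Hermitian mass term is real and symmetric. Choosing its traceless part along $\sigma_1$ gives Eq. (8).

Define $K=y\sigma_3+ix\sigma_1$, so that $K^2=k^2\equiv y^2-x^2$. Then

$$e^{-i\mathcal Ht}=e^{-im_Nt-\hat t/2}\,(g_1-g_2K),\qquad g_1=\cosh\frac{k\hat t}{2},\quad g_2=\frac1k\sinh\frac{k\hat t}{2}.$$

We have $K+K^\dagger=2y\sigma_3$ and $KK^\dagger=x^2+y^2+2xy\sigma_2$. A density matrix that starts as the identity therefore becomes

$$\rho=e^{-\hat t}\big[g_1^2-2yg_1g_2\,\sigma_3+g_2^2(x^2+y^2+2xy\,\sigma_2)\big].$$

The two rates are proportional to $\theta\rho\theta^\dagger$ and $\theta^*\rho\theta^T$. Now $\theta\sigma_3\theta^\dagger=U^2y$ and $\theta\sigma_2\theta^\dagger=U^2\sqrt{1-y^2}$, and only the latter changes sign under $\theta\to\theta^*$. Hence

$$W_\pm=g_1^2-2y^2g_1g_2+g_2^2\Big(x^2+y^2\pm2xy\sqrt{1-y^2}\Big). \tag{S7}$$

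This is continuous in $x$. At $x=y$ we have $g_1=1$ and $g_2=\hat t/2$, which gives Eq. (9).

If the initial density matrix instead has eigenvalues $1\pm\delta$, positivity limits the change of each $W_\pm$ to a factor $1\pm\delta$. Pions of the wrong charge are negligible below about 1 GeV [4].

*Sign change of the helium shift.* At $x=0$, $r=1$ and helium is overproduced. At $x=y=0.2$, Eq. (10) gives $X_h<0.10$ for $\hat t\ge12$. For $\tau_N\le0.1$ s one has $\mathcal N(12\tau_N)\gtrsim20$, so earlier times drop out of Eq. (S1).

Set $X_h=0.10$, which can only raise $\Phi$. By Eq. (S6), $\Phi$ first decreases with $t$ and then rises toward $0.10$ from below. So $\max(\Phi,0.10)$ never increases.

The factors $W_\pm$ enlarge $\Lambda$ at these times and delay the last conversion. Evaluating $\max(\Phi,0.10)$ at the $\bar z$ of Eq. (4) therefore overestimates helium. It gives:

- $R\simeq0.97$ at $0.02$ s;
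- $R\simeq0.88$ at $0.03$ s;
- $R\le0.73$ from $0.05$ to $0.1$ s, for any $S\le1$.

In the last two cases decoupled radiation is added so that $h=1$. Continuity in $x$ gives the root.

*Energy injection.* To order $y^2$, the total decay rate is $e^{-\hat t}[1+y^2(\hat t^{\,2}/2-\hat t)]$ for every $x$. The correction is at most 6% for $\hat t\le3$, by which time about 95% of the HNLs have decayed. We therefore use Eq. (7), allowing about 10% for this effect in the limit $\tau_N\lesssim0.025$ s.

*Matter potential.* The decays generate a lepton asymmetry $L\simeq y^2Y\simeq2\times10^{-4}$. Its direct effect on helium is about 0.2%. It also adds a term along $\sigma_2$ to $\mathcal H$, with level splitting at most $2\sqrt2\,G_FLsU^2$.

Integrating this splitting over the decay history, with $s\propto t^{-3/2}$, gives a total phase

$$\varphi\simeq\Gamma(5/2)\,\frac{2\sqrt2\,G_F\,y^2Y\,s(\tau_N)}{\gamma}\simeq0.6\left(\frac{0.02\ {\rm s}}{\tau_N}\right)^{3/2}.$$

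We used $\gamma\simeq1.5\times10^{-5}$ eV at $0.6$ GeV [17]. The phase is smaller for heavier HNLs, which is why we restrict to $m_N\gtrsim0.6$ GeV.

At $x=y$, $K$ is a nilpotent raising operator for $\sigma_2$, so the evolution series ends at first order. With $\varphi(t)$ the phase accumulated up to time $t$, the result is

$$W_\pm=1-y^2\,{\rm Re}\,\tilde t+\tfrac12y^2|\tilde t|^2\Big(1\pm\sqrt{1-y^2}\Big),\qquad \tilde t=\int_0^{\hat t}e^{i[\varphi(t')-\varphi(t)]}\,d\hat t'.$$

For a total phase up to $0.8$, we have $|\tilde t|\ge0.92\,\hat t$ and ${\rm Re}\,\tilde t\ge0.69\,\hat t$. The threshold in Eq. (10) then moves from $\hat t=12$ to at most $14$. This shift is appreciable only near $0.02$ s, where the last conversion occurs at $\hat t\gtrsim16$, so the sign change survives.
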